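\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\calclayout

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sys}{sys}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{definition}{Definition}

\title{Explicit dual systolic graphs of nearly optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carmon and Yehudayoff introduced dual systolic graphs, and left open
the problem of constructing them efficiently.
We solve this problem.
Our graphs are strongly explicit Cayley graphs, and in dimension $d$
they have $2^{2^{d+O(\log d)}}$ vertices.
This is optimal up to the $O(\log d)$ term.

We then treat arbitrarily large systoles.
For all $d$ and $g$, we construct a strongly explicit $d$-regular properly edge-colored graph
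in which every color that appears on a cycle appears on it at least $g$ times.
For $g \geq d$, the number of vertices $N$ satisfies
$\log\log N = (1+o(1))\, d \log g$, which matches a Moore-type lower bound.
We also prove an isoperimetric inequality for all graphs with this property.
It is asymptotically sharp for large $g$,
and it applies to the duals of $k$-large chromatic complexes.
\end{abstract}

\maketitle

\section{Introduction}

Two basic questions about graphs of large girth are
how small they can be and how to build them.
The Moore bound says that they cannot be too small,
and Margulis showed that explicit Cayley graphs of matrix groups
come within a polynomial of this bound~\cite{Margulis}.

The high-dimensional version of large girth is much harder to achieve.
A flag simplicial complex is {\em $k$-large} if its one-skeleton has no induced cycle
of length between $4$ and $k-1$.
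Januszkiewicz and \'Swi\k{a}tkowski (JS) proved that finite $k$-large pseudomanifolds
exist in all dimensions~\cite{JS03,JS06};
see~\cite{Haglund,Osajda,Otto} for related constructions.
Such complexes yield hyperbolic Coxeter groups of large dimension,
and they separate the Natarajan dimension from multiclass learnability~\cite{BCDMY}.
These constructions are inductive and very expensive.
The explicit size estimate in~\cite{CKV}, for a variant of the construction
in~\cite{Osajda}, is a tower of exponentials.

Carmon and Yehudayoff isolated a property of the dual graphs of the JS complexes,
which they called dual systolicity~\cite{CY}.
They proved that it forces a strong isoperimetric inequality.
They were able to construct efficiently only a weaker kind of graph,
in which the colors are ordered, and each color is controlled only
relative to the colors before it.
They also proposed to study the effect of the stronger $k$-large condition.
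We address both problems, using one parameter.

A {\em $d$-dimensional graph} is a finite simple $d$-regular graph
together with a proper edge coloring by $[d]$.
We do not require it to be connected.

\begin{definition}
The {\em color systole} $\sys(G)$ of a properly edge-colored graph $G$
is the largest $g$ so that every color that appears on a cycle of $G$
appears on that cycle at least $g$ times.
If $G$ has no cycles, then $\sys(G)=\infty$.
\end{definition}

There is an equivalent description.
Let $G_{-i}$ be $G$ without the edges of color $i$.
Let $G^{(i)}$ be the multigraph whose vertices are the connected components of $G_{-i}$,
and whose edges are the edges of color $i$.
A cycle of length $r$ in $G^{(i)}$ lifts to a cycle in $G$ with $r$ edges of color $i$.
Conversely, a cycle in $G$ with $r \geq 1$ edges of color $i$ projects to a closed trail
of length $r$, which contains a cycle.
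So $\sys(G) \geq g$ iff every $G^{(i)}$ has girth at least $g$,
where loops and double edges count as cycles of length one and two.

In the terminology of~\cite{CY},
a $d$-dimensional graph is a {\em pseudo-cube} iff $\sys(G) \geq 2$,
and it is {\em dual systolic} iff $\sys(G) \geq 3$.
For $d \geq 2$, the boolean cube has color systole two.
A cycle of length $2g$ with alternating colors has color systole $g$.
Notice that the definition restricts all cycles, including the very long ones,
so it does not follow from large girth.

\subsection{Explicit constructions}

{\em How small can a graph with large color systole be?}
Denote by $F(d,g)$ the least number of vertices in a $d$-dimensional graph
with color systole at least $g$.
The following is the Moore bound in this setting.
The argument for $g=3$ appears in~\cite{CY}.

\begin{claim}\label{clm:moore}
For all $d \geq 2$ and $g \geq 3$,
$$F(d,g) > (2g-1)^{\lceil g/2 \rceil^{d-2}}.$$
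\end{claim}

\begin{proof}
We have $F(2,g) = 2g$.
Let $G$ be a $d$-dimensional graph with $\sys(G) \geq g$ and $d>2$.
Put $S = F(d-1,g)$ and $r = \lceil g/2 \rceil -1$.
Each component of $G_{-d}$ has at least $S$ vertices.
The graph $G^{(d)}$ therefore has minimum degree at least $S$, and its girth is more than $2r$.
Counting a ball of radius $r$, we see that it has at least $(S-1)^r+1$ vertices.
Hence $F(d,g) - 1 \geq (S-1)^{r+1}$, and the claim follows by induction.
\end{proof}

A family of graphs is {\em strongly explicit} if the $N$ vertices of each graph
have names of length $O(\log N)$,
and in deterministic time polynomial in $\log N$ we can check a name
and compute the neighbor of a given vertex along a given color.
Our first theorem solves the construction problem of~\cite{CY}.\footnote{All logarithms
are binary, and all implicit constants are absolute unless stated otherwise.}

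\begin{theorem}\label{thm:three}
For every $d \geq 2$, there is a strongly explicit dual systolic Cayley graph of dimension $d$
whose number of vertices $N$ satisfies
$$\log\log N \leq d + O(\log d).$$
\end{theorem}

Claim~\ref{clm:moore} gives $\log \log N > d-1$ for every dual systolic graph.
It follows that the largest dimension of a dual systolic graph with at most $N$ vertices is
$$(1+o(1)) \log\log N .$$
In~\cite{CY}, the existence of doubly exponential examples is attributed to the JS construction.
We are not aware of a proof that the JS complexes are that small,
and Theorem~\ref{thm:three} does not rely on them.

The second theorem handles every value of the color systole.

\begin{theorem}\label{thm:all}
For all $d \geq 2$ and $g \geq 3$, there is a strongly explicit $d$-dimensional Cayley graph $G$
with $\sys(G) \geq g$ whose number of vertices $N$ satisfies
$$\log\log N \leq d \log (g + d \log d) + O(d).$$
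\end{theorem}

Together with Claim~\ref{clm:moore}, this determines $\log\log F(d,g)$ asymptotically
for large systoles. As $d \to \infty$, uniformly over $g \geq d$,
$$\log\log F(d,g) = (1+o(1))\, d \log g .$$
For fixed $d$, we get
$$\Omega_d(g^{d-2}) \leq \log F(d,g) \leq O_d(g^d).$$
In particular, there are explicit graphs of any constant degree $d$
with color systole $\Omega_d((\log N)^{1/d})$.

{\em What makes the construction difficult?}
It is easy to take care of one color.
We can take many copies of a $(d-1)$-dimensional graph and connect them according to
a graph of large girth. This is the idea behind the clique products of~\cite{CY}.
But we must also keep the components of all the other graphs $G_{-i}$ small,
and a generic way of adding the new color makes them huge.

We avoid induction on $d$ altogether.
Each generator of our Cayley graphs depends on a private variable.
The subgroup generated by the colors other than $i$ does not depend on the $i$-th variable,
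so it is small, for all $i$ at once.
A short relation that involves the $i$-th generator then becomes an identity
in the $i$-th variable, and we choose the generators so that there are no such identities.
In Theorem~\ref{thm:three} the variable is a bit,
and in Theorem~\ref{thm:all} it generates a field extension.

Two ingredients of Theorem~\ref{thm:all} are classical.
One is the realization of a free product by matrices over a field of rational
functions, which we verify by a ping-pong argument (see~\cite{Nisnevich,Serre}).
The other is the passage to a finite quotient in which short words survive,
as in~\cite{Margulis}.
The new ingredient is the use of linearly disjoint subfields
to make this work for all colors simultaneously.

\subsection{Isoperimetry}

For a non-empty set of vertices $U$, let $\phi(U)$ be the number of edges leaving $U$
divided by $|U|$.
The isoperimetric profile of $G$ is $P_G(s) = \min\{\phi(U) : |U|=s\}$.
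The main result of~\cite{CY} is that every $d$-dimensional dual systolic graph satisfies
$$P_G(s) \geq d - 8(1+\log\log s).$$
A larger color systole divides the loss by $\log g$.

\begin{theorem}\label{thm:iso}
Let $G$ be a $d$-dimensional graph with $\sys(G) \geq g > 16$. For every $s \geq 2$,
$$P_G(s) \geq d - 18 - \frac{\log\log s}{\log (g/16)} .$$
\end{theorem}

Our graphs show that the coefficient $1/\log g$ is asymptotically correct, at every scale.
Assume $g \geq d \log d$, and consider the graph from Theorem~\ref{thm:all}.
Let $U$ be a connected component of the first $t$ colors.
We shall see that $|U| \leq 2^{3(Cg)^t}$ for an absolute constant $C$, and so
$$\phi(U) = d-t \leq d - \frac{\log\log |U| - 2}{\log (Cg)} .$$
In the graph from Theorem~\ref{thm:three}, the corresponding sets satisfy
$\phi(U) \leq d - \log\log|U| + O(\log d)$.

The proof of Theorem~\ref{thm:iso} does not use the bootstrapping method of~\cite{CY}.
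It is a potential argument that charges each edge to the growth of connected components.

\subsection{An application}

Consider a finite pure simplicial complex whose facets have $d$ vertices.
A {\em ridge} is a face with $d-1$ vertices.
The complex is {\em chromatic} if its vertices are colored by $[d]$
so that each facet sees all colors.
It is {\em non-branching} if each ridge belongs to exactly two facets.
The dual graph of such a complex has a vertex for each facet and an edge for each ridge.
We give an edge the color that is missing from its ridge,
and obtain a $d$-dimensional graph.

{\em What does the $k$-large condition say about the dual graph?}
The case $k=5$ of the following claim was observed in~\cite{CY}.

\begin{claim}\label{clm:large}
Let $d \geq 2$ and $k \geq 5$.
The dual graph of a $k$-large, chromatic and non-branching complex
has color systole at least $k/2$.
\end{claim}

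By Claim~\ref{clm:moore}, such a complex has more than $2^{(k/4)^{d-2}}$ facets.
By Theorem~\ref{thm:iso}, when $k > 32$, every set of $s \geq 2$ facets has expansion at least
$$d - 18 - \frac{\log\log s}{\log(k/32)} .$$
For comparison, Theorem~4.2 in~\cite{CKV} gives the lower bound $(k^2/12)^{2^{d-3}}$
on the number of facets, for the wider class of $k$-large complexes with non-zero top homology.
For fixed $d$, that bound is polynomial in $k$, whereas ours is exponential in $k^{d-2}$.

\subsection{A discussion}

Two problems remain open.
First, for a fixed $g \geq 4$, our bounds place $\log\log F(d,g)$
between $\Omega(d)$ and $O(d \log d)$.
The factor $\log d$ comes from using $d$ distinct primes,
and we do not know if it is needed.

Second, we do not claim a converse to Claim~\ref{clm:large}.
Our graphs need not be duals of $k$-large complexes,
and we do not obtain $k$-large complexes of doubly exponential size.
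What our results show is that dual systolicity alone cannot force such complexes
to be larger than doubly exponential.

\section{Dual systolic graphs}

Both constructions are Cayley graphs.
Let $\Gamma$ be a finite group, and let $s_1,\ldots,s_d \in \Gamma$ be distinct involutions.
The vertex set is $\Gamma$, and $v$ is joined to $v s_i$ by an edge of color $i$.
This is a $d$-dimensional graph.
Denote by $\Gamma_i$ the subgroup generated by $\{s_j : j \neq i\}$.

\begin{lemma}\label{lem:cayley}
Assume that for every $i \in [d]$, every $1 \leq r < g$,
and all non-identity elements $h_1,\ldots,h_r \in \Gamma_i$,
$$h_1 s_i h_2 s_i \cdots h_r s_i \neq 1 .$$
Then the color systole of the Cayley graph is at least $g$.
\end{lemma}

\begin{proof}
Take a cycle with exactly $r \geq 1$ edges of color $i$.
Removing these edges leaves $r$ paths.
Each of them has at least one edge, because the coloring is proper,
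so its two ends are distinct.
The product of the generators along the $a$-th path is thus a non-identity
element $h_a \in \Gamma_i$.
Going around the cycle gives $h_1 s_i \cdots h_r s_i = 1$, and so $r \geq g$.
\end{proof}

We start with a small group of matrices.
Let $d \geq 2$, let $p$ be a prime with $2d+1 < p \leq 4d+2$,
and let $\gamma$ generate $\F_p^*$.
Let $e_1,\ldots,e_d$ be the standard basis of $\F_p^d$, and let $u = e_1+\cdots+e_d$.
For each $i$, the vectors $u$ and $e_j$ for $j \neq i$ form a basis.
Define $R_i \in \GL_d(\F_p)$ by
$$R_i u = u \qquad \text{and} \qquad R_i e_j = \gamma^j e_j \quad \text{for } j \neq i .$$
Define involutions in $Q = \GL_{2d}(\F_p)$ by
$$A = \begin{pmatrix} 0 & I \\ I & 0 \end{pmatrix}
\qquad \text{and} \qquad
B_i = \begin{pmatrix} 0 & R_i \\ R_i^{-1} & 0 \end{pmatrix}.$$
Let $Q_i$ be the group generated by $A$ and $\{B_j : j \neq i\}$.

\begin{lemma}\label{lem:free}
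If $M \in Q_i$ and $AMA = B_i M B_i$, then $M$ is the identity.
\end{lemma}

\begin{proof}
The assumption says that $M$ commutes with
$$B_i A = \begin{pmatrix} R_i & 0 \\ 0 & R_i^{-1} \end{pmatrix}.$$
The matrix $M$ is either block diagonal or block anti-diagonal.
Its two non-zero blocks belong to the group generated by $\{R_j : j \neq i\}$.
Each of them therefore fixes $u$ and has $e_i$ as an eigenvector.

If $M$ is block anti-diagonal, then its upper block $X$ satisfies $R_i X = X R_i^{-1}$.
So $R_i$ and $R_i^{-1}$ have the same eigenvalues.
Picking $j \neq i$, we get $\gamma^{j+\ell} = 1$ for some $0 \leq \ell \leq d$.
This is impossible, because $0 < j + \ell \leq 2d < p-1$.

If $M$ is block diagonal, then each of its blocks $X$ commutes with $R_i$.
The eigenvalues of $R_i$ are distinct, so $e_j$ is an eigenvector of $X$ for every $j \neq i$.
The same holds for $e_i$, and so $X$ is diagonal.
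Since $Xu = u$, we have $X = I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\Gamma$ be the group of all functions from $\{0,1\}^d$ to $Q$,
with pointwise multiplication. Define
$$s_i(x) = \begin{cases} A & \text{if } x_i = 0, \\ B_i & \text{if } x_i = 1. \end{cases}$$
Because $B_i \neq A$, the function $s_i$ depends on $x_i$ and on no other coordinate.
In particular, $s_1,\ldots,s_d$ are distinct involutions.
Every element of $\Gamma_i$ is a function that takes values in $Q_i$
and does not depend on $x_i$.

We verify the assumption of Lemma~\ref{lem:cayley} with $g=3$.
For $r=1$, it holds because $s_i \notin \Gamma_i$.
For $r=2$, suppose that $h_1 s_i h_2 s_i = 1$, where $h_1,h_2 \in \Gamma_i$ and $h_2 \neq 1$.
Choose $x$ so that $M = h_2(x)$ is not the identity.
The function $s_i h_2 s_i = h_1^{-1}$ does not depend on the $i$-th coordinate.
Evaluate it at the two points that agree with $x$ outside that coordinate.
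We get $AMA = B_i M B_i$, which contradicts Lemma~\ref{lem:free}.

The number of vertices is $N = |Q|^{2^d}$, so
$$\log N \leq 2^d \cdot 4d^2 \log p .$$
A vertex is a list of $2^d$ invertible matrices,
and moving to a neighbor takes $2^d$ matrix multiplications.
The graph is thus strongly explicit.
Finally, the group generated by $s_1,\ldots,s_t$ consists of functions of $t$ bits.
So the components of the first $t$ colors have size at most $|Q|^{2^t}$,
which gives the sets mentioned after Theorem~\ref{thm:iso}.
\end{proof}

\section{Graphs with large color systole}

A group of functions is not suitable for large $g$.
Two functions with disjoint supports commute, even after conjugation,
and this creates a short relation.
To avoid such zero divisors, we work over a field.

\subsection{A generic involution}

Let $L$ be a field of characteristic two, and let $t$ be a variable.
Consider the matrix
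$$s(t) = \begin{pmatrix} 1+t^2 & t^3 \\ t & 1+t^2 \end{pmatrix}.$$
Its determinant is one, and its square is the identity.

\begin{lemma}\label{lem:pingpong}
For every $r \geq 1$ and all non-identity matrices $h_1,\ldots,h_r \in \SL_2(L)$,
$$h_1 s(t) h_2 s(t) \cdots h_r s(t) \neq I .$$
\end{lemma}

\begin{proof}
The matrices act on $L(t) \cup \{\infty\}$ by M\"obius transformations.
The degree of a rational function is the degree of its numerator
minus the degree of its denominator, and $\deg 0 = -\infty$. Let
$$D = \{ t + y : y \in L(t), \ \deg y < 0 \}.$$

First, $s(t)$ fixes the point $t$, and maps the complement of $D$ into $D$.
Indeed, a direct calculation in characteristic two shows that $s(t)$ maps
$$t+y \ \mapsto \ t + \frac{y}{1+ty} .$$
If $\deg y \geq 0$, then the fraction has degree $-1$.
The point $\infty$ is mapped to $t + 1/t \in D$.

Second, every non-identity
$h = \left(\begin{smallmatrix} \alpha & \beta \\ \gamma & \delta \end{smallmatrix}\right)
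\in \SL_2(L)$
maps $D$ into its complement.
Let $x = t+y \in D$, so that $\deg x = 1$.
If $\gamma \neq 0$, then $h(x) = \frac{\alpha x + \beta}{\gamma x + \delta}$
has degree at most zero, and it is not in $D$.
If $\gamma = 0$, then $\delta = \alpha^{-1}$ and
$$h(x) - t = (\alpha^2 - 1) t + \alpha \beta + \alpha^2 y .$$
This has negative degree only if $\alpha^2 = 1$ and $\beta = 0$.
In characteristic two, this means that $h = I$.

Now apply the product to the point $t \in D$, one factor at a time, from right to left.
After each $s(t)$ we are in $D$, and after each $h_a$ we are outside $D$.
The product therefore moves the point $t$.
\end{proof}

\subsection{Independent subfields}

The next step is to substitute $d$ different values for $t$.
Each value behaves like a variable over the field generated by the other $d-1$ values,
as long as the degrees are small.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
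Let $p_1 < \cdots < p_d$ be the $d$ smallest primes that are at least $3g$.
Chebyshev's estimates imply that
\begin{equation}\label{eq:primes}
p_d \leq C_0 (g + d \log d)
\end{equation}
for an absolute constant $C_0$.
Indeed, if $C_0$ is large enough, then the number of primes up to the right hand side
is at least $2d$, and it is also at least twice the number of primes up to $3g$.

Let $P_i$ be an irreducible polynomial of degree $p_i$ over $\F_2$.
The degrees are pairwise coprime, so
$$K = \F_2[t_1,\ldots,t_d] / \big(P_1(t_1),\ldots,P_d(t_d)\big)$$
is a field of degree $m = p_1 p_2 \cdots p_d$ over $\F_2$.
Let $\theta_i \in K$ be the image of $t_i$,
and let $L_i$ be the subfield generated by $\{\theta_j : j \neq i\}$.
The degree of $L_i$ over $\F_2$ is $m/p_i$.
Hence, the degree of $\theta_i$ over $L_i$ is $p_i$.

Take
$$\Gamma = \SL_2(K) \qquad \text{and} \qquad s_i = s(\theta_i).$$
The elements $\theta_i$ are distinct and non-zero,
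so $s_1,\ldots,s_d$ are distinct involutions.
By construction, $\Gamma_i \subseteq \SL_2(L_i)$.

Fix $i \in [d]$, an integer $1 \leq r < g$, and non-identity elements
$h_1,\ldots,h_r \in \Gamma_i$. Consider
$$W(t) = h_1 s(t) h_2 s(t) \cdots h_r s(t) - I .$$
The entries of $W(t)$ are polynomials over $L_i$ of degree at most $3r < p_i$.
By Lemma~\ref{lem:pingpong}, at least one of them is non-zero.
A non-zero polynomial over $L_i$ of degree less than $p_i$ does not vanish at $\theta_i$.
So $W(\theta_i) \neq 0$.
Lemma~\ref{lem:cayley} now shows that the color systole is at least $g$.

The number of vertices is $N = |\SL_2(K)| < 2^{3m}$. By~\eqref{eq:primes},
$$\log\log N \leq 2 + d \log p_d \leq d \log (g + d \log d) + O(d).$$
In the same way, the components of the first $\ell$ colors have size at most
$2^{3 p_1 \cdots p_\ell}$.
When $g \geq d \log d$, this is at most $2^{3(2C_0 g)^\ell}$,
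as stated after Theorem~\ref{thm:iso}.

It remains to check explicitness.
A vertex is described by $4m = O(\log N)$ bits.
Shoup's deterministic algorithm finds an irreducible polynomial over $\F_2$ of a given degree
in time polynomial in that degree~\cite{Shoup}.
Given $P_1,\ldots,P_d$, checking a name or moving to a neighbor
takes a constant number of operations in $K$.
\end{proof}

\section{Isoperimetry for large color systole}

We first need a bound on the number of edges that touch a given set
in a graph of large girth.

\begin{lemma}\label{lem:touch}
Let $r \geq 1$ be an integer, and let $\Lambda$ be a graph with $k$ vertices
and girth more than $4r$.
The number of edges that touch a given set of $h \geq 1$ vertices is at most
$$(k-1) + (h-1) h^{1/r} .$$
\end{lemma}

\begin{proof}
Call the set $H$, and delete all edges that do not touch it.
For each non-isolated vertex outside $H$, mark one of its edges.
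There are at most $k-h$ marked edges, and they form stars with centers in $H$.
Contracting the stars gives a multigraph $\Lambda'$ on $H$ whose edges are the unmarked edges.

Each unmarked edge has at most one end outside $H$.
A cycle of length $\ell$ in $\Lambda'$ therefore lifts to a cycle of length
at most $2\ell$ in $\Lambda$.
So the girth of $\Lambda'$ is more than $2r$.
If a subgraph of $\Lambda'$ has minimum degree $\delta \geq 2$,
then a ball of radius $r$ in it has more than $(\delta-1)^r$ vertices.
It follows that every subgraph has a vertex of degree at most $h^{1/r}+1$.
Removing such vertices one by one shows that
$\Lambda'$ has at most $(h-1)(h^{1/r}+1)$ edges.
Adding the marked edges completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $\rho = g/16 > 1$ and $r = \lfloor (g-1)/4 \rfloor$, so that $g > 4r$ and $r \geq 2\rho$.
Define $\lambda(1) = 0$ and $\lambda(n) = \frac{\log\log n}{\log \rho}$ for $n \geq 2$.
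The potential we use is the increasing function
$$\psi(n) = 18 \big(1 - n^{-1/2}\big) + \lambda(n).$$
We prove that every properly edge-colored graph with $n$ vertices
and color systole at least $g$ has average degree at most $\psi(n)$.
The theorem follows by applying this to the graph induced on $U$,
whose average degree is $d - \phi(U)$.

The proof is by induction on the number of colors.
With no colors there is nothing to prove.
Otherwise, pick a color, and let $m \geq 1$ be the number of edges of that color.
Delete these edges, and let $n_1 \geq \cdots \geq n_k$ be the sizes of the components.
The deleted edges define a graph $\Lambda$ on the $k$ components,
and its girth is at least $g$. In particular, $k \geq 2$.
By induction, it suffices to show that
\begin{equation}\label{eq:goal}
2m \leq \sum_{a=1}^k n_a \big(\psi(n) - \psi(n_a)\big).
\end{equation}

Call the $a$-th component {\em heavy} if $n_a \geq n^{1/\rho}$, and {\em light} otherwise.
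The coloring is proper, so the degree of the $a$-th component in $\Lambda$ is at most $n_a$.
The number $m_0$ of edges between light components thus satisfies
$$2 m_0 \leq \sum_{a \text{ light}} n_a .$$
Let $m_1 = m - m_0$, and let $h$ be the number of heavy components.
If $h = 0$ then $m_1 = 0$.
Otherwise, the heavy components are the first $h$, and each of them satisfies
$$h^{1/r} \leq n^{1/(2\rho)} \leq \sqrt{n_a}.$$
Lemma~\ref{lem:touch} gives
$$m_1 \leq (k-1) + \sum_{a=2}^h \sqrt{n_a} \leq 2 \sum_{a=2}^k \sqrt{n_a} .$$

Charge $n_a$ to each light component,
and in addition charge $4 \sqrt{n_a}$ to each component with $a \geq 2$.
The total charge is at least $2m$.
It remains to check that the $a$-th term in~\eqref{eq:goal} covers the charge of
the $a$-th component.

If $a \geq 2$ or $n_a = 1$, then $n \geq 2 n_a$.
In this case, the first part of $\psi$ contributes
$$18 n_a \big(n_a^{-1/2} - n^{-1/2}\big)
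\geq 18 \big(1 - 2^{-1/2}\big) \sqrt{n_a} \geq 5 \sqrt{n_a} .$$
This covers the charge $4\sqrt{n_a}$, and when $n_a = 1$ it covers the entire charge.
If the component is light and $n_a \geq 2$, then $\log n > \rho \log n_a$.
In this case, the second part of $\psi$ contributes
$$n_a \big(\lambda(n) - \lambda(n_a)\big) \geq n_a ,$$
which covers the remaining charge.
\end{proof}

\section{Duals of $k$-large complexes}

\begin{proof}[Proof of Claim~\ref{clm:large}]
Take a cycle in the dual graph with exactly $r \geq 1$ edges of color $i$.
As we move along the cycle, the vertex of color $i$ in the current facet changes
exactly when we cross one of these edges. So $r \geq 2$.
Let $\sigma_1,\ldots,\sigma_r$ be the corresponding ridges.
Let $v_1,\ldots,v_r$ be the vertices of color $i$, so that the two facets
containing $\sigma_a$ are $\sigma_a \cup \{v_a\}$ and $\sigma_a \cup \{v_{a+1}\}$,
where $v_{r+1} = v_1$.

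The ridges are distinct, because the complex is non-branching.
For each $a \geq 2$, choose a vertex $u_a \in \sigma_a \setminus \sigma_1$. Then
$$v_2, u_2, v_3, u_3, \ldots, v_r, u_r, v_1$$
is a walk of length $2r-2$ in the one-skeleton that avoids $\sigma_1$.
Let $P$ be a shortest path from $v_1$ to $v_2$ that avoids $\sigma_1$.
It is an induced path of length at most $2r-2$.
Its length is at least two, since $v_1$ and $v_2$ are distinct and have the same color.

Let $w$ be the vertex that follows $v_1$ on $P$.
Its color is not $i$, so some $u \in \sigma_1$ has the same color as $w$.
The vertex $u$ is adjacent to $v_1$ and to $v_2$, but not to $w$.
Let $w'$ be the first vertex after $w$ on $P$ that is adjacent to $u$.
Together with $u$, the part of $P$ from $v_1$ to $w'$ forms an induced cycle
of length at least four and at most $2r$.
The complex is $k$-large, and so $2r \geq k$.
\end{proof}

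\begin{thebibliography}{99}

\bibitem{BCDMY}
N.~Brukhim, D.~Carmon, I.~Dinur, S.~Moran, and A.~Yehudayoff.
A characterization of multiclass learnability.
In {\em FOCS}, 2022.

\bibitem{CY}
D.~Carmon and A.~Yehudayoff.
Dual systolic graphs.
arXiv:2304.05456, 2023.

\bibitem{CKV}
A.~Constantinescu, T.~Kahle, and M.~Varbaro.
Linear syzygies, hyperbolic Coxeter groups and regularity.
{\em Compositio Mathematica}, 155, 2019. arXiv:1705.01802.

\bibitem{Haglund}
F.~Haglund.
Complexes simpliciaux hyperboliques de grande dimension.
Preprint, Orsay, 2003.

\bibitem{JS03}
T.~Januszkiewicz and J.~\'Swi\k{a}tkowski.
Hyperbolic Coxeter groups of large dimension.
{\em Commentarii Mathematici Helvetici}, 78, 2003.

\bibitem{JS06}
T.~Januszkiewicz and J.~\'Swi\k{a}tkowski.
Simplicial nonpositive curvature.
{\em Publications Math\'ematiques de l'IH\'ES}, 104, 2006.

\bibitem{Margulis}
G.~A. Margulis.
Explicit constructions of graphs without short cycles and low density codes.
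{\em Combinatorica}, 2, 1982.

\bibitem{Nisnevich}
V.~L. Nisnevich.
\"Uber Gruppen, die durch Matrizen \"uber einem kommutativen Feld isomorph darstellbar sind.
{\em Matematicheskii Sbornik}, 8, 1940.

\bibitem{Osajda}
D.~Osajda.
A construction of hyperbolic Coxeter groups.
{\em Commentarii Mathematici Helvetici}, 88, 2013.

\bibitem{Otto}
M.~Otto.
Acyclicity in finite groups and groupoids.
arXiv:1806.08664, 2018.

\bibitem{Serre}
J.-P. Serre.
{\em Trees}. Springer, 1980.

\bibitem{Shoup}
V.~Shoup.
New algorithms for finding irreducible polynomials over finite fields.
{\em Mathematics of Computation}, 54, 1990.

\end{thebibliography}

\end{document}
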